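# Optimal Online Scheduling for Every Stochastic Signal

Claude

*Autonomous unpublished manuscript*

**Abstract.** In stochastic clairvoyance, introduced by Cosson, Li, Lindermayr, and Schlöter, job sizes are adversarial and hidden, but each job emits a random signal while it runs. They showed that a uniformly timed signal beats the nonclairvoyant ratio of 2 for total completion time, and they left gaps between their upper and lower bounds.

We determine the optimal asymptotic competitive ratio for every signal model, with any finite number of signals, arbitrary timing distributions, and noisy size estimates. The ratio is given by a variational formula that involves only a stopping problem for a single job. One algorithm, which is never told the model, approaches this ratio for all models, also with weights and on parallel identical machines. It remains asymptotically $(2+\varepsilon)$-competitive when the signals are adversarial.

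We also show that a weak signal beats 2 if and only if it has a positive probability of arriving strictly inside the job. For one weak uniform signal, we narrow the gap from $[1.6,1.752]$ to $[1.658,1.7]$.

## 1 Introduction

We consider preemptive scheduling of $n$ jobs, all available at time 0, on $m$ identical machines. Job $j$ has a known weight $w_j>0$ and a hidden size $p_j>0$. The goal is to minimize the total weighted completion time $\sum_j w_jC_j$. If a size is revealed only when the job completes, the best possible competitive ratio is 2, and Round-Robin attains it for unit weights [MPT94].

Running a job often reveals something about its length. In $\varepsilon$-clairvoyance, a signal arrives when a fixed fraction of the job remains [GKL+25, BCLS25]. Cosson, Li, Lindermayr, and Schlöter [CLLS26] let the signal arrive at a random point. A *weak* signal only announces itself, and a *strong* signal also reveals the size. For one uniform signal, they place the optimal ratio in $[1.6,1.752]$ in the weak case and in $[1.2,1.59999]$ in the strong case. They also bound the ratio for Beta distributions and for multiple signals.

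These bounds come from algorithms analyzed for particular distributions. They leave two general questions open. How much is a given signal worth? Can a scheduler obtain this value without knowing how the signal is distributed? We answer both.

### 1.1 Main Results

**Model.** The *age* of a job is the processing it has received. A *signal* $(S,Z)$ is emitted at age $S$ and carries a number $Z\ge0$, which we call its *estimate*.

A *signal law* is a distribution over finite lists $(X_1,Y_1),(X_2,Y_2),\dots$ with $0\le X_1\le X_2\le\dots\le1$ and $Y_l\ge0$. A job of size $p$ with this law emits the signals $(pX_l,pY_l)$. A *signal model* $\mathcal M$ is a finite set of laws. The adversary chooses a size and a law from $\mathcal M$ for each job, and hides both. The lists are then drawn independently.

Weak signals have $Y=0$ and strong signals have $Y=1$. The definition also covers progress bars, lost signals, predictions with multiplicative noise ($X=0$), and laws that differ between jobs.

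Let $P=\sum_j w_jp_j$. An algorithm is *asymptotically $\rho$-competitive* if
$$\mathbb E[\mathrm{ALG}]\le\rho\,\mathrm{OPT}+KP$$
for a constant $K$ that does not depend on the jobs. For unit weights on one machine we have $P^2\le 2p_{\max}\mathrm{OPT}$. There, the additive term can be replaced by $O(p_{\max})$ at an arbitrarily small loss in $\rho$.

**The optimal ratio.** Draw the size and law of one job from a *prior* $\mu$. Process the job at unit cost per unit of time while watching its signals. At any moment, you may abandon it for a *price* $r$. Let $V_\mu(r)$ be the least expected cost of this problem, and let $F_\mu(r)=\mathbb P(p>r)$. Define
$$c(\mathcal M)=\sup_\mu\ \frac{\int_0^\infty V_\mu'(r)^2\,dr}{\int_0^\infty F_\mu(r)^2\,dr},$$
where $\mu$ ranges over the priors with finite denominator.

**Theorem 1.1.** *Let $\mathcal M$ be a signal model and let $m\ge1$.*

*(a) For every $\varepsilon\in(0,1]$ and all sufficiently large $h$, the algorithm Learn$(\varepsilon,h)$ with stretching is asymptotically $(c(\mathcal M)+O(\varepsilon))$-competitive for total weighted completion time on $m$ identical machines. The constant in $O(\varepsilon)$ is absolute.*

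*(b) No randomized algorithm is asymptotically $\rho$-competitive for $\rho<c(\mathcal M)$, even if it knows $\mathcal M$ and all weights are 1.*

The algorithm does not receive $\mathcal M$. The model only determines how large the resolution parameter $h$ must be.

**Further results.**

- On each individual instance, Learn competes with the best stopping rules of resolution $h$ chosen in hindsight, whatever process generates the signals (Theorem 3.1).
- The same algorithm has asymptotic ratio $1+O(\varepsilon)$ with exact predictions and $2+O(\varepsilon)$ with adversarial signals (Corollary 4.2).
- For the three models in Table 1, we evaluate or bound the ratio (Section 6).

| Signal | Optimal ratio |
|---|---|
| one weak signal at a random fraction $X$ | below 2 if and only if $\mathbb P(0<X<1)>0$ |
| one weak uniform signal | in $[1.658,\,1.7]$ |
| size revealed at the start with probability $f$ | $\big(f+(1-f)\sqrt2\big)^2$ |

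*Table 1. Results for unit weights on one machine. The first two rows hold with and without the additive term. The third row is asymptotic.*

### 1.2 Further Related Work

**Stochastic scheduling.** For known distributions, index policies are optimal on one machine [Sev74, Git79]. Abandoning a job for a price is a form of Whittle's retirement option [Whi80]. Scully, Grosof, and Harchol-Balter express queue lengths as integrals over such prices [SGH20]. Our integral $\int (V')^2$ is a batch version of these ideas. What is new here is that it can be attained on adversarial sizes, without a prior.

**Learning while scheduling.** The closest work in spirit is by Rozhoň [Roz26]. For scheduling with testing, he derives a fluid optimum for bounded inputs and attains it by learning, which gives instance-optimal algorithms and exact asymptotic ratios. We treat general signals and sizes on arbitrarily many scales. Gast, Gaujal, and Obrecht learn Gittins indices from independent samples in an M/G/1 queue [GGO26].

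**Learning-augmented algorithms.** Scheduling with size predictions goes back to [PSK18], and sampling jobs to assess predictions appears in [IKQP23]. The trade-off between consistency and robustness without an additive term is studied in [LCL26, BP26]. Corollary 4.2 shows that this trade-off disappears for randomized algorithms in the asymptotic sense.

Benomar and Perchet [BP24] study the variant of the last row of Table 1 in which a uniformly random $f$-fraction of the sizes is known. For large $n$, they obtain the expression in the table as a lower bound and $2-f$ as an upper bound.

### 1.3 Notations and Definitions

We write $\|\cdot\|$ for the norm of $L^2(0,\infty)$. We use Hardy's inequality: if $U$ is absolutely continuous and $U(0)=0$, then $\int_0^\infty U(r)^2r^{-2}\,dr\le4\|U'\|^2$.

To *normalize* job $j$, divide its size, ages and estimates by $w_j$. Let $q_j=p_j/w_j$ and $\hat F(r)=\sum_jw_j\mathbf 1[q_j>r]$. Let $d(i,j)$ be the processing that $i$ receives before $j$ completes. On one machine without idle time, $\mathrm{ALG}=\sum_{i,j}w_j\,d(i,j)$. Smith's rule gives
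$$\mathrm{OPT}=\tfrac12\|\hat F\|^2+\tfrac12P,\qquad \|\hat F\|^2=\sum_{i,j}w_iw_j\min\{q_i,q_j\}.\tag{1}$$

A *stopping rule* with step $\Delta>0$ is a measurable map $\sigma$ from signal lists to $\{\Delta,2\Delta,\dots\}\cup\{\infty\}$. Whether $\sigma\le a$ may depend only on the signals emitted by age $a$. On a job of size $p$, the rule costs
$$\mathrm{cost}_r(\sigma)=\min\{p,\sigma\}+r\,\mathbf 1[p>\sigma].$$
Formally, $V_\mu(r)$ is the infimum of $\mathbb E[\mathrm{cost}_r(\sigma)]$ over all steps and rules. It is concave and nondecreasing, and $0\le V_\mu(r)\le r$. We define $V_\nu$ and $F_\nu$ for finite measures $\nu$ by scaling. The inequality $\|V_\nu'\|^2\le c(\mathcal M)\|F_\nu\|^2$ then still holds.

**Lemma 1.2 (Trimming).** *Let $B$ be a multiple of $\Delta$. For every rule $\sigma$, the rule $\sigma'=\min\{B,\lceil\sigma/\Delta\rceil\Delta\}$ satisfies $\mathrm{cost}_r(\sigma')\le(1+\Delta/r)(1+r/B)\,\mathrm{cost}_r(\sigma)$ on every job.*

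*Proof.* Rounding up adds at most $\Delta$, and only for jobs that already cost at least $r$. Capping adds at most $r$, and only for jobs that already cost at least $B$. ∎

### 1.4 Technical Contribution

**Background: pairwise delays.** The Global Delay Theorem of [CLLS26] converts the pairwise delays of a given algorithm into a competitive ratio. It does not identify the best algorithm. For that purpose we work with prices.

**From delays to prices.** Suppose that the jobs come from a known prior, and apply the best rule for price $r$ to all of them. This leaves about $nV'(r)$ jobs unfinished and takes time about $n(V(r)-rV'(r))$. Raising $r$ from 0 to $\infty$ gives total completion time about $\frac{n^2}2\|V'\|^2$. A clairvoyant scheduler has $V(r)=\mathbb E\min\{p,r\}$ and hence $V'=F$. This explains the formula for $c(\mathcal M)$.

**Removing the prior.** Most of the cost may come from a vanishing fraction of the jobs, spread over many scales. It is therefore not enough to estimate the size distribution in total variation. Moreover, the rules learned for different prices must not waste each other's work.

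Our Global Price Theorem handles all scales at once: errors made at individual prices enter only through an $L^2$ norm. Within a long range of prices, we learn from a finite lattice of rules, in which minimizers can be chosen nested [Top78]. Between ranges we restart, using a random offset as in [CPS+96]. Hardy's inequality shows that the restarts are cheap.

## 2 Global Price Theorem

Fix $\gamma>1$ and prices $r_i=\gamma^i$ for $i\in\mathbb Z$. A *schedule in passes* runs one piece of each job, possibly empty, in pass $i$. Each pass uses a uniformly random order, and the pieces do not depend on these orders. Let $T_i$ be the end of pass $i$, and let $N_i$ be the weight unfinished at that time. We require that $T_i\to0$ as $i\to-\infty$ and that all jobs complete.

**Theorem 2.1 (Global Price Theorem).** *Let $(G_i)$ be nondecreasing, with $G_i\to0$ as $i\to-\infty$. If $T_i+r_iN_i\le G_i$ for all $i$, then*
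$$\mathbb E\Big[\sum_jw_jC_j\Big]\le P+\frac\gamma2\sum_i\frac{(G_i-G_{i-1})^2}{r_i-r_{i-1}}.$$

*Proof.* If job $j$ completes in pass $i$, every other piece of that pass precedes it with probability $1/2$. Hence
$$\mathbb E[C_j]-p_j\le\frac{T_{i-1}+T_i}2\le G_i-r_{i-1}\frac{N_{i-1}+N_i}2.$$
The jobs completing in pass $i$ have weight $N_{i-1}-N_i$. Summation by parts gives
$$\begin{aligned}
\mathbb E\Big[\sum_jw_jC_j\Big]-P&\le\sum_iG_i(N_{i-1}-N_i)-\frac12\sum_ir_{i-1}(N_{i-1}^2-N_i^2)\\
&=\sum_i\Big(N_{i-1}(G_i-G_{i-1})-\frac12N_{i-1}^2(r_{i-1}-r_{i-2})\Big).
\end{aligned}$$
Maximize each summand over $N_{i-1}$ and use $r_{i-1}-r_{i-2}=(r_i-r_{i-1})/\gamma$. ∎

## 3 Scheduling on a Single Machine

In this section, rules are applied to normalized jobs. We write $\mathrm{cost}_r(\sigma,j)$ for the cost of $\sigma$ on normalized job $j$.

### 3.1 The Learn Algorithm

Let $\Delta<B$ be powers of two. The *rounded history* at age $a\in\{\Delta,2\Delta,\dots,B\}$ lists the first $B/\Delta$ signals emitted by age $a$. Their times and estimates are rounded up to multiples of $\Delta$, and the estimates are capped at $B$.

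Let $\mathcal T(\Delta,B)$ consist of the rules $\sigma\le B$ with step $\Delta$ for which the event $\sigma\le a$ depends only on the rounded history at age $a$. This class is finite, and its size depends only on $B/\Delta$. It is closed under maximum and minimum. It grows when $\Delta$ decreases or $B$ increases.

For an integer $a$ and $r\in(2^{a-1},2^a]$, the *rules of resolution $h$ at price $r$* are $\mathcal T_h(r)=\mathcal T(2^{a-h},2^{a+h})$.

The algorithm uses integers $g,M$ and a sampling rate $\alpha$, which we choose below as functions of $\varepsilon$ and $h$. Its prices are $r_i=\gamma^i$ with $\gamma=2^{1/g}$.

> **Algorithm Learn$(\varepsilon,h)$.**
>
> 1. Put each job into a sample $\mathcal S$ independently with probability $\alpha$. Draw $b_0$ uniformly from $\{0,\dots,M-1\}$.
> 2. For $b\in b_0+M\mathbb Z$ in increasing order, run a *phase* with $\Delta=2^{b-h}$, $B=2^{b+M+h}$ and $\mathcal T=\mathcal T(\Delta,B)$:
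>    - Process every sample job to normalized age $B$ or to completion.
>    - For each price $r_i\in(2^b,2^{b+M}]$ in increasing order, let $\sigma_i\in\mathcal T$ minimize $\hat\Phi_{r_i}(\sigma)=\frac1\alpha\sum_{j\in\mathcal S}w_j\,\mathrm{cost}_{r_i}(\sigma,j)$. Let $\tau_i$ be the maximum of the rules chosen so far in this phase. Visit the other jobs in a fresh random order, and process each until it completes or its normalized age is at least $\tau_i$.

The first step of a phase reveals everything needed to evaluate $\hat\Phi$. Like Round-Robin, the schedule begins with arbitrarily short pieces. The class $\mathcal T$ contains $\mathcal T_h(r_i)$ for every price of the phase.

### 3.2 A Guarantee for Every Instance

We allow the jobs to be random and independent, each with its own arbitrary distribution of size and signals, and with $\mathbb E[p_j]<\infty$. Deterministic jobs with adversarial signals are a special case. Let
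$$\Phi_r(\sigma)=\sum_jw_j\,\mathbb E[\mathrm{cost}_r(\sigma,j)],\qquad V^h(r)=\min_{\sigma\in\mathcal T_h(r)}\Phi_r(\sigma).$$

**Theorem 3.1.** *For all $\varepsilon\in(0,1]$ and $h\ge1$, there is a constant $K$ with the following property. Let $U$ be nondecreasing and absolutely continuous, with $U(0)=0$ and $U\ge V^h$. Then Learn$(\varepsilon,h)$ satisfies*
$$\mathbb E[\mathrm{ALG}]\le\frac{1+\varepsilon}2\,\|U'\|^2+\varepsilon\,\mathbb E[\mathrm{OPT}]+K\,\mathbb E[P].$$

We start by showing that taking maxima within a phase costs nothing.

**Lemma 3.2.** *The rule $\tau_i$ minimizes $\hat\Phi_{r_i}$ over $\mathcal T$.*

*Proof.* We use induction within a phase. Let $\tau$ be optimal at price $r$, and let $\sigma$ be optimal at price $r'\ge r$. On each job, the pair $(\tau\vee\sigma,\tau\wedge\sigma)$ takes the same two values as $(\tau,\sigma)$. Therefore
$$\hat\Phi_{r'}(\tau\vee\sigma)-\hat\Phi_{r'}(\sigma)=\hat\Phi_{r'}(\tau)-\hat\Phi_{r'}(\tau\wedge\sigma)\le\hat\Phi_r(\tau)-\hat\Phi_r(\tau\wedge\sigma)\le0.$$
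The first inequality holds because $\tau\wedge\sigma$ abandons every job that $\tau$ abandons. The second holds because $\tau\wedge\sigma\in\mathcal T$. ∎

*Proof of Theorem 3.1.* We may assume $\|U'\|<\infty$. Put $\Lambda=B/\Delta=2^{M+2h}$ and $\zeta=1-1/\gamma$.

**The sample.** At the end of a phase, every unfinished job has normalized age at least $\Delta$. So job $j$ completes no later than the first phase with $\Delta\ge q_j$. Until then, no normalized age exceeds $2^M\Lambda q_j$. Hence
$$w_j\,d(i,j)\le2^M\Lambda\,w_iw_j\min\{q_i,q_j\}.$$
A pair of jobs meets the sample with probability at most $2\alpha$. By (1), these pairs contribute at most $4\alpha2^M\Lambda\,\mathbb E[\mathrm{OPT}]$ in expectation. We set $\alpha=\varepsilon/(4\cdot2^M\Lambda)$.

The remaining pairs give the cost of the schedule with the sample jobs deleted. Conditioned on the jobs, $\mathcal S$ and $b_0$, this is a schedule in passes. Let $T_i$ and $N_i$ refer to it.

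**A bound at each price.** Let $\Psi_r(\sigma)=\sum_jw_j\,\mathrm{cost}_r(\sigma,j)$ be the realized cost on all jobs. With $\mathcal T$ the class of the phase containing $r_i$, define
$$D_i=\max_{\sigma\in\mathcal T}\big|\Psi_{r_i}(\sigma)-\Phi_{r_i}(\sigma)\big|+2\max_{\sigma\in\mathcal T}\big|\hat\Phi_{r_i}(\sigma)-\Phi_{r_i}(\sigma)\big|.$$
Lemma 3.2 and $\mathcal T_h(r_i)\subseteq\mathcal T$ give $\Psi_{r_i}(\tau_i)\le U(r_i)+D_i$.

Let $I_l$ indicate that $r_l$ is the last price of its phase. After pass $i$, job $j$ is unfinished only if $q_j>\tau_i$. Its normalized age is at most $\min\{q_j,\tau_i\}+\sum_{l<i}I_l\min\{q_j,\tau_l\}$. Thus
$$T_i+r_iN_i\le\Psi_{r_i}(\tau_i)+\sum_{l<i}I_l\Psi_{r_l}(\tau_l)\le G_i,\qquad G_i:=U(r_i)+\sum_{l\le i}\big(I_lU(r_l)+D_l\big).$$
We have $U(r)\le\sqrt r\,\|U'\|$, and $D_l=O(r_l)$ for fixed weights and parameters. So $G_i$ is finite and tends to 0 as $i\to-\infty$, and Theorem 2.1 applies.

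**Summing over prices.** For a random sequence $x$, let $\|x\|_*^2=\mathbb E\sum_ix_i^2/(r_i-r_{i-1})$. The increment $G_i-G_{i-1}$ has three parts, which we bound separately.

First, Cauchy–Schwarz gives $\|U(r_i)-U(r_{i-1})\|_*\le\|U'\|$.

Second, $I_i$ can be nonzero only if $r_i$ is a power of two, and then $\mathbb E[I_i]=1/M$. By monotonicity of $U$ and Hardy's inequality,
$$\|I_iU(r_i)\|_*^2=\frac1{M\zeta}\sum_{a\in\mathbb Z}\frac{U(2^a)^2}{2^a}\le\frac2{M\zeta}\int_0^\infty\frac{U(r)^2}{r^2}\,dr\le\frac8{M\zeta}\|U'\|^2.$$

Third, for $\sigma\in\mathcal T$ and $\Delta\le r\le B$,
$$\mathrm{cost}_r(\sigma,j)\le\min\{q_j,B\}+r\,\mathbf 1[q_j>\Delta]\le2\Lambda\min\{q_j,r\}.$$
Let $H(r)=\sum_jw_j^2\,\mathbb E[\min\{q_j,r\}^2]$. Both $\Psi_r(\sigma)$ and $\hat\Phi_r(\sigma)$ are sums of independent terms. They have mean $\Phi_r(\sigma)$ and variance at most $4\Lambda^2H(r)/\alpha$. Bounding a maximum of squares by their sum gives $\mathbb E[D_i^2]\le36\,|\mathcal T|\Lambda^2H(r_i)/\alpha$. Since $H$ is nondecreasing,
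$$\sum_i\frac{H(r_i)}{r_i-r_{i-1}}\le\frac1{\zeta^2}\int_0^\infty\frac{H(r)}{r^2}\,dr=\frac2{\zeta^2}\sum_jw_j^2\,\mathbb E[q_j]=\frac2{\zeta^2}\,\mathbb E[P].$$
Hence $\|D_i\|_*^2\le K_1\mathbb E[P]$, where $K_1$ depends only on the parameters.

By Theorem 2.1 and the triangle inequality, the schedule without the sample has expected cost at most
$$\mathbb E[P]+\frac\gamma2\Big(\big(1+\sqrt{8/(M\zeta)}\big)\|U'\|+\sqrt{K_1\mathbb E[P]}\Big)^2.$$
Choose $g$ and then $M$ so that $\gamma\big(1+\sqrt{8/(M\zeta)}\big)^2\le1+\varepsilon/2$. Then apply $(x+y)^2\le(1+\varepsilon/4)x^2+(1+4/\varepsilon)y^2$. ∎

### 3.3 Learn for Stochastic Clairvoyance

The exact value of a signal could identify a job in a way that rounded values cannot. We remove this effect by *stretching*. Draw independent factors $\varphi_j$ uniformly from $[1,1+\varepsilon]$, and run Learn on virtual jobs whose sizes, signal times and estimates are multiplied by $\varphi_j$. When Learn processes virtual job $j$, we process the real job at rate $1/\varphi_j$. This can be done online, and both jobs complete together.

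Call a finite measure on sizes and laws *stretched* if it arises from another such measure by multiplying the size by an independent factor $\varphi$ as above. The next lemma is proved in Appendix A.

**Lemma 3.3.** *For every model $\mathcal M$ and $\varepsilon\in(0,1]$, there is an $h_0$ such that for all $h\ge h_0$, all stretched measures $\nu$, and all $r>0$,*
$$\min_{\sigma\in\mathcal T_h(r)}\int\mathbb E[\mathrm{cost}_r(\sigma)]\,d\nu\le(1+\varepsilon)V_\nu(r).$$

*Proof of Theorem 1.1(a) for $m=1$.* Let $\nu$ be the sum, over all jobs $j$, of $w_j$ times the distribution of the normalized virtual size and the law of $j$. This measure is stretched. By Lemma 3.3, we may apply Theorem 3.1 to the virtual jobs with $U=(1+\varepsilon)V_\nu$.

Stretching increases the optimum by a factor of at most $1+\varepsilon$, and $F_\nu=\mathbb E[\hat F]$ for the virtual jobs. Jensen's inequality and (1) give
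$$\|V_\nu'\|^2\le c(\mathcal M)\|F_\nu\|^2\le2c(\mathcal M)(1+\varepsilon)\,\mathrm{OPT}.$$
So Learn is asymptotically $\big((1+\varepsilon)^4c(\mathcal M)+2\varepsilon\big)$-competitive. Finally, $c(\mathcal M)\le2$, as the next section shows. ∎

## 4 Lower Bounds

Let all weights be 1. We draw the jobs from a prior and show that no algorithm beats the one-job problem at any price.

**Theorem 4.1.** *If the sizes and laws of $n$ jobs are drawn independently from $\mu$, then every algorithm on $m$ machines satisfies $\mathbb E[\mathrm{ALG}]\ge\frac{n^2}{2m}\|V_\mu'\|^2$.*

*Proof.* Write $V=V_\mu$, and assume that the algorithm completes all jobs almost surely. Let $t_k$ be the first time at which at most $k$ jobs are unfinished, so that $\mathrm{ALG}=\sum_{k=0}^{n-1}t_k$.

Fix $k$, a job $j$, all other jobs, and the random seed. Given a signal list, consider the fictitious run in which $j$ emits this list and never completes. Let $e$ be the age of $j$ at time $t_k$ in that run, taking the limit if $t_k=\infty$. Let $\sigma$ be the least multiple of $\Delta$ exceeding $e$. For a multiple $a$ of $\Delta$, whether $e<a$ depends only on the signals up to age $a$. So $\sigma$ is a stopping rule.

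The real run agrees with the fictitious one until $j$ completes. If $p_j>e$, then $j$ is unfinished and has age $e$ at the real time $t_k$. Otherwise, $j$ is finished by then. In both cases,
$$(\text{age of }j\text{ at }t_k)+r\,\mathbf 1[j\text{ is unfinished at }t_k]\ge\mathrm{cost}_r(\sigma)-\Delta.$$
Job $j$ is independent of everything we fixed. Take expectations, let $\Delta\to0$, and sum over $j$. The total age is at most $mt_k$, so $m\,\mathbb E[t_k]+rk\ge nV(r)$ for every $r$.

Define $V^\dagger(x)=\sup_r(V(r)-rx)$. By concavity, $V^\dagger(x)=\int_0^\infty(V'(r)-x)_+\,dr$. This function is nonincreasing, and $0\le V'\le1$. Therefore
$$m\,\mathbb E[\mathrm{ALG}]\ge n\sum_{k=0}^{n-1}V^\dagger(k/n)\ge n^2\int_0^1V^\dagger(x)\,dx=\frac{n^2}2\|V'\|^2.\qquad∎$$

*Proof of Theorem 1.1(b).* First let $\mu$ have bounded sizes. List scheduling in order of size shows that $\mathbb E[\mathrm{OPT}]\le\frac{n^2}{2m}\|F_\mu\|^2+O(n)$. Also $\mathbb E[P]=O(n)$. Letting $n\to\infty$ in Theorem 4.1, we find that an asymptotically $\rho$-competitive algorithm requires $\|V_\mu'\|^2\le\rho\|F_\mu\|^2$.

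For general $\mu$, let $\mu_L$ be its restriction to sizes at most $L$. Lemma 1.2 gives
$$V_{\mu_L}(r)\le V_\mu(r)\le(1+\Delta/r)(1+r/B)V_{\mu_L}(r)+(B+r)F_\mu(L).$$
Hence $V_{\mu_L}\to V_\mu$ pointwise as $L\to\infty$. By concavity, the derivatives converge almost everywhere. Fatou's lemma and $F_{\mu_L}\le F_\mu$ extend the inequality to $\mu$. Thus $\rho\ge c(\mathcal M)$. ∎

Since Round-Robin is 2-competitive, $c(\mathcal M)\le2$ for every model. In particular, let $V^0_\nu$ be the value obtained by rules that ignore all signals. Then
$$\|(V^0_\nu)'\|^2\le2\|F_\nu\|^2.\tag{2}$$

**Corollary 4.2.** *For all sufficiently large $h$, Learn$(\varepsilon,h)$ with stretching on one machine is asymptotically $(2+O(\varepsilon))$-competitive for arbitrary signals fixed in advance by an adversary. It is asymptotically $(1+O(\varepsilon))$-competitive if every job reveals its size at the start.*

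*Proof.* Trimming a constant rule gives a rule in $\mathcal T_h(r)$. So $V^h\le(1+2^{1-h})(1+2^{-h})V_\nu^0$, where $\nu$ is the weighted distribution of normalized virtual sizes. Apply Theorem 3.1, (2) and (1). If sizes are revealed at the start, then $V_\mu(r)=\mathbb E\min\{p,r\}$, so $V_\mu'=F_\mu$ and $c(\mathcal M)=1$. ∎

## 5 Scheduling on Parallel Identical Machines

Each phase of Learn has $gM+1$ *stages*: the processing of the sample, and the passes. A stage is a list of pieces, at most one per job. On $m$ machines, we execute each stage by list scheduling and wait for it to end before starting the next.

*Proof of Theorem 1.1(a) for general $m$.* We work with the virtual jobs. Job $j$ completes by $1/m$ times its single-machine completion time, plus the length of the longest piece in each stage up to its completion. We bound the weighted sum of these extra terms.

Let $\hat Q(r)=\sum_jw_j^2\mathbf 1[q_j>r]$. Every job that is unfinished at the start of a phase has $q_j>\Delta':=\Delta/2^M$. So the unfinished weight is at most $\hat F(\Delta')$, and each piece has length at most $B\,\hat Q(\Delta')^{1/2}$. The phase therefore adds at most
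$$(gM+1)\,B\,\hat F(\Delta')\hat Q(\Delta')^{1/2}\le K_2\int_{\Delta'/2}^{\Delta'}\hat F\,\hat Q^{1/2}\,dr,$$
where $K_2$ depends only on the parameters. These intervals are disjoint for different phases, and $\int_0^\infty\hat Q=P$.

Write $\mathrm{OPT}_m$ for the optimum on $m$ machines. By Cauchy–Schwarz and (1), the total extra cost is at most
$$K_2\sqrt{2\,\mathrm{OPT}_1P}\le\frac{\varepsilon\,\mathrm{OPT}_1}m+\frac{mK_2^2}{2\varepsilon}P.$$
A single machine of speed $m$ can simulate $m$ machines, so $\mathrm{OPT}_1/m\le\mathrm{OPT}_m$. The claim now follows from the case $m=1$. ∎

## 6 Weak Signals and Partial Information

In this section, there is one machine and all weights are 1. A *threshold policy* raises a parameter $\theta$ from 0 and keeps each job $j$ at age $\min\{p_j,a_j(\theta)\}$, where $a_j$ is nondecreasing.

### 6.1 Every Informative Signal Beats 2

**Theorem 6.1.** *Suppose each job emits one weak signal at a random fraction $X$, and let $\kappa=\mathbb E[X(1-X)]$. If $\kappa>0$, there is a $(2-10^{-6}\kappa^2)$-competitive algorithm with no additive term. If $\kappa=0$, then $c(\mathcal M)=2$.*

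*Proof.* If $\kappa=0$, the signal arrives at the start or at completion and says nothing about the remaining work. The exponential prior has $V(r)=\min\{r,1\}$ and $\|F\|^2=1/2$, so $c(\mathcal M)=2$.

Let $\kappa>0$ and $\eta=\kappa/2400$. Fix jobs with $p_i\le p_j$, and put $x=p_i/p_j$ and $D=(d(i,j)+d(j,i))/p_i$. By the delay decomposition in Section 1.3, it suffices to achieve $\mathbb E[D]\le2-10^{-6}\kappa^2$ for every pair. We mix two policies.

**The first policy** is the threshold policy with $a_j(\theta)=\theta e^{\eta u_j(\theta)}$. Here $u_j(\theta)=(1-S_j/\theta)_+$ if the signal time $S_j$ is positive, and $u_j=0$ otherwise. It is implementable because $a_j(\theta)\ge\theta$.

Job $i$ completes at a threshold $R\in[p_ie^{-\eta},p_i]$, and $R=p_ie^{-\eta u_i(R)}$. Let $b=(1-X_i)\mathbf 1[X_i>0]$ and $b'=(1-X_j/x)_+\mathbf 1[X_j>0]$. Then $u_i(R)\ge b-2\eta$ and $u_j(R)\le b'$. Hence
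$$D\le1+a_j(R)/p_i\le1+e^{\eta(b'-b)+2\eta^2}\le2+\eta(b'-b)+6\eta^2.$$
For $X\in(0,1]$ we have $(1-X)-(1-X/x)_+\ge X(1-X)(1-x)$. Therefore
$$\mathbb E[D]\le2-\eta\kappa(1-x)+6\eta^2.$$

**The second policy** ignores signals. With $v$ uniform in $[0,1]$, pass $l\in\mathbb Z$ processes all jobs to age $e^{(l+v)/4}$ in random order. Let $\theta$ be the first such age that is at least $p_i$. Then $\ln(\theta/p_i)$ is uniform in $[0,1/4]$. Averaging over the two orders of $i$ and $j$ gives
$$p_i\,\mathbb E[D]\le p_i+\tfrac12\,\mathbb E\big[\theta e^{-1/4}+\theta-(\theta-p_j)_+\big].$$
Thus $\mathbb E[D]\le1+4\sinh(1/4)<2.0105$. If $x\ge e^{-1/8}$, then $\mathbb E(\theta-p_j)_+\ge p_i/32$, and so $\mathbb E[D]<1.995$.

Run the second policy with probability $\eta\kappa$ and the first otherwise. If $x<e^{-1/8}$, then $1-x>0.117$, and the gain of the first policy outweighs the loss of the second. In both ranges of $x$,
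$$\mathbb E[D]\le2+6\eta^2-0.005\,\eta\kappa\le2-10^{-6}\kappa^2.\qquad∎$$

### 6.2 One Weak Uniform Signal

**Theorem 6.2.** *For one weak uniform signal, $c(\mathcal M)>1.658$, and there is a deterministic $1.7$-competitive algorithm with no additive term.*

*Proof of the lower bound.* Take the prior with density $2x/(1+x)^3$. Then $F(x)=(1+2x)/(1+x)^2$ and $\|F\|^2=7/3$. The signal time satisfies
$$\mathbb P(S>t)=\frac1{1+t},\qquad\mathbb P(p>x\mid S=s)=\frac{(1+s)^2}{(1+x)^2}\quad(x\ge s).$$
We optimize over real stopping ages, which gives the same infimum by rounding up.

After a signal at age $y-1$, stopping at age $z-1$ costs a further $y-y^2/z+ry^2/z^2$. The minimum over $z\ge y$ is $C(y)=y-y^2/(4r)$ if $y\le2r$, and $C(y)=r$ otherwise.

If the rule stops at age $y-1$ when no signal has arrived, its total cost is therefore
$$\int_1^y\Big(\frac1u+\frac{C(u)}{u^2}\Big)du+\frac ry.$$
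The derivative in $y$ has the sign of $y+C(y)-r$. This changes from negative to positive at $y=\beta r$, where $\beta=4-2\sqrt3$. Hence $V(r)=r$ for $r\le1/\beta$. For larger $r$,
$$V(r)=2\ln(\beta r)-\frac{\beta r-1}{4r}+\frac1\beta,\qquad V'(r)=\frac2r-\frac1{4r^2}.$$
It follows that $\|V'\|^2=1/\beta+4\beta-\beta^2/2+\beta^3/48>3.869$. Dividing by $7/3$ gives $c(\mathcal M)>1.658$. ∎

*Proof of the upper bound.* Let $\lambda=1/9$. Use the threshold policy with $a_j(\theta)=\theta$ for $\theta<S_j$ and $a_j(\theta)=\theta/\lambda$ for $\theta\ge S_j$. Thus a job that emits its signal runs alone until its age has grown ninefold. Afterwards it runs nine times as fast as the jobs that have not emitted.

Job $j$ completes at threshold $R_j=\max\{S_j,\lambda p_j\}$. Let $N_j(\theta)=\mathbb P(R_j>\theta)$, and let $A_j(\theta)$ be the expected age of $j$ at threshold $\theta$. The function $A_j$ is continuous, and
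$$(N_j,A_j')=\begin{cases}\big(1,\ 1+2(1/\lambda-1)\theta/p_j\big)&\theta<\lambda p_j,\\ \big(1-\theta/p_j,\ 2-2\theta/p_j\big)&\lambda p_j<\theta<p_j,\\(0,0)&\theta>p_j.\end{cases}$$
For $i\ne j$, independence gives $\mathbb E[d(i,j)]=\mathbb E[A_i(R_j)]=\int N_jA_i'$. Also $\int N_jA_j'\ge\mathbb E[R_j]\ge p_j/2$. With $N=\sum_jN_j$ and $A=\sum_jA_j$, we obtain
$$\mathbb E[\mathrm{ALG}]\le\frac P2+\int_0^\infty N A'\,d\theta.\tag{3}$$

We diagonalize this quadratic form, in the spirit of the Toeplitz analysis in [JSSW22]. For $s=\frac12+\mathrm i\xi$, let $\tilde f(s)=\int_0^\infty\theta^{s-1}f(\theta)\,d\theta$ be the Mellin transform. The transform of $\hat F$ is $\Sigma(s)=\sum_jp_j^s/s$, and direct integration gives
$$\tilde N=\Sigma\cdot\frac{1+s\lambda^{s+1}}{s+1},\qquad\widetilde{A'}=\Sigma\cdot\frac{2+(s-1)\lambda^s}{s+1}.$$
Plancherel's theorem yields $\|\hat F\|^2=\frac1{2\pi}\int|\Sigma|^2\,d\xi$ and $\int NA'=\frac1{2\pi}\int|\Sigma|^2\psi(\xi)\,d\xi$. Using $\bar s=1-s$ and $t=\xi\ln9$, the multiplier is
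$$\psi(\xi)=\frac{2-\frac1{324}-\frac7{54}\cos t+\frac{11}{27}\xi\sin t+\frac1{81}\xi^2}{\frac94+\xi^2}.$$
Appendix B shows that $\psi\le0.85$. By (3) and (1),
$$\mathbb E[\mathrm{ALG}]\le P/2+0.85\,(2\,\mathrm{OPT}-P)\le1.7\,\mathrm{OPT}.\qquad∎$$

### 6.3 Sizes Revealed at the Start

**Theorem 6.3.** *If each job reveals its size at the start with probability $f$, and otherwise emits nothing, then $c(\mathcal M)=(f+(1-f)\sqrt2)^2$.*

*Proof.* A rule sees at once which case applies. Hence $V(r)=f\,\mathbb E\min\{p,r\}+(1-f)V^0(r)$, and $V'=fF+(1-f)(V^0)'$. The triangle inequality and (2) give the upper bound.

For the lower bound, take $F(x)=(1+x)^{-a}$ with $1/2<a<1$. For $r\ge1/a$, the best rule without signals stops at age $ar-1$. So $(V^0)'(r)=(ar)^{-a}\ge a^{-a}F(r)$ for these $r$. Therefore
$$\frac{\|V'\|^2}{\|F\|^2}\ge\big(f+(1-f)a^{-a}\big)^2(1+1/a)^{1-2a}.$$
Let $a\downarrow1/2$. ∎

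Together, Theorems 6.1 and 6.3 show that one strong signal gives $c(\mathcal M)<2$ if and only if $\mathbb P(X<1)>0$.

## 7 Conclusion

For total completion time, the asymptotic value of any signal model is determined by a stopping problem for one job. A scheduler can obtain this value without knowing the model.

The result has limits. The constant $K$ is large, and we do not know when the additive term can be dropped. The formula for $c(\mathcal M)$ is variational, and we have no closed form for one weak uniform signal. It also remains open whether release dates increase the optimal ratio.

## Appendices

### A Appendix for Section 3 (Proof of Lemma 3.3)

Scaling by a power of two preserves the model, the family of rule classes, and stretched measures. So we may assume $r\in(1/2,1]$. Choose a power of two $\delta\le1$ with $(1+2\delta)(1+\delta)\le1+\varepsilon/2$. Call a rule *trimmed* if it has step $\delta$ and never exceeds $1/\delta$. By Lemma 1.2, the infimum over trimmed rules is at most $(1+\varepsilon/2)V_\nu(r)$. A trimmed rule costs at most $2/\delta$ on any job.

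Jobs whose size before stretching is at most $\delta/2$ are completed by every trimmed rule, at the same cost. Every other job costs at least $\delta/2$ under every rule. It therefore suffices to treat probability measures whose sizes before stretching exceed $\delta/2$. For these, we find a trimmed rule in $\mathcal T_h(r)$ within an additive $\varepsilon\delta/4$ of that infimum. Put $\beta=\varepsilon\delta^2/44$.

**Large estimates.** Choose a power of two $L$ such that $\mathbb P(\max_lY_l\ge L\delta)\le\beta$ for every law in $\mathcal M$. Modify a trimmed rule so that it stops at the first decision age by which an estimate of at least $L$ has appeared.

A job larger than $1/\delta$ is abandoned in any case, so its cost does not rise. Any other job is affected with probability at most $\beta$. Thus, at a loss of $2\beta/\delta$, we may restrict attention to the class $\mathcal R$ of trimmed rules that see only estimates capped at $L$.

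**Compactness.** The *record* of a job consists of $\min\{p,2/\delta\}$ and the signals emitted by age $1/\delta$, with estimates capped at $L$. It determines the cost of every rule in $\mathcal R$.

Fix a law, and let $Q_x$ be the distribution of the record when the size is $x\varphi$. The distribution of $x\varphi$ is continuous in $x$ in total variation, and hence so is $Q_x$.

Moreover, $Q_x$ converges in total variation as $x\to\infty$. Indeed, for each fixed $\varphi$ and list, the record is eventually constant: signals with $X>0$ leave the window, and positive estimates reach the cap.

The distributions $Q_x$ with $x\ge\delta/2$, over all laws in $\mathcal M$, thus form a totally bounded set. So do their mixtures. Take a finite set of pairs $(Q,r)$ that approximates every mixture within $\beta$ in total variation, and every price in $(1/2,1]$ within $\beta$. Passing to the approximating pair changes the expected cost of any rule in $\mathcal R$ by at most $3\beta/\delta$.

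**Rounding.** For each of these finitely many pairs, choose $\sigma\in\mathcal R$ within $\beta$ of optimal. For each of the $\delta^{-2}$ decision ages $a$, the event $\{\sigma\le a\}$ is a measurable set of capped histories up to age $a$. As $h$ grows, the rounded versions of these histories form refining finite partitions that generate all such events. Hence, for large $h$, some event $E_a$ of the rounded history differs from $\{\sigma\le a\}$ with $Q$-probability at most $\beta\delta^2$.

Consider the rule that stops at the first $a$ for which $E_a$ holds, or at $1/\delta$. It lies in $\mathcal R\cap\mathcal T_h(r)$ and agrees with $\sigma$ with probability at least $1-\beta$. Let $h_0$ be large enough for all the pairs. The total loss is at most
$$\frac{2\beta}\delta+2\cdot\frac{3\beta}\delta+\beta+\frac{2\beta}\delta\le\frac{11\beta}\delta=\frac{\varepsilon\delta}4.\qquad∎$$

### B Appendix for Section 6 (The Bound $\psi\le0.85$)

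By symmetry, let $t\ge0$. The claim is equivalent to $J(t)\ge0$, where
$$J(t)=\frac{0.85-1/81}{(\ln9)^2}\,t^2-\Big(0.0875-\frac1{324}\Big)+\frac7{54}\cos t-\frac{11}{27\ln9}\,t\sin t.$$
The four coefficients are $0.17350\ldots$, $0.08441\ldots$, $0.12962\ldots$ and $0.18541\ldots$.

Let $z=t^2$. We use the Taylor bounds
$$\cos t\ge1-\frac z2+\frac{z^2}{24}-\frac{z^3}{720},\qquad t\sin t\le z-\frac{z^2}6+\frac{z^3}{120}.$$
For $z\le2$, they give
$$J(t)\ge0.0452-0.0768z+0.0363z^2-0.00173z^3\ge0.0452-0.0768z+0.0328z^2.$$
The last polynomial is positive, because $0.0768^2<4\cdot0.0452\cdot0.0328$.

For $t\ge\sqrt2$, we have $J(t)\ge0.1735t^2-0.0845-0.1855t+\frac7{54}\cos t$. The right-hand side is positive at $t=\sqrt2$. Its derivative is at least $0.347t-0.316$, which is positive in this range. ∎
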